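# A short proof of well-posedness for fully nonlinear path-dependent PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Ekren–Touzi–Zhang theorem on comparison and existence for viscosity solutions of fully nonlinear parabolic path-dependent PDEs. We keep their definition and their classes of semisolutions. Three of their hypotheses, including uniform ellipticity, are not needed. An explicit supermartingale with compact sublevel sets replaces nonlinear optimal stopping, and comparison reduces to a maximum principle on one finite-dimensional cylinder. Beyond basic analysis and stochastic calculus, we quote only the classical Crandall–Ishii lemma.

## 1. Introduction

We study the equation

$$
-\partial_t u-G(t,\omega,u,\partial_\omega u,\partial^2_{\omega\omega}u)=0,\qquad 0\le t<T, \tag{1}
$$

where $\omega$ is a continuous path. Viscosity solutions are understood in the sense of Ekren, Touzi and Zhang [2, 3]: test functions are tangent in mean, under a nondominated family of measures.

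### Previous results

Comparison and existence were proved in [3, Theorem 4.1]. The generator there is Lipschitz in $(u,\partial_\omega u,\partial^2_{\omega\omega}u)$, and the data are uniformly continuous for the supremum norm. There are three further hypotheses:

- uniform ellipticity (Assumption 3.2(ii));
- a continuity condition along polygonal paths (Assumption 3.5);
- approximability of solutions of path-frozen PDEs by classical semisolutions (Assumption 3.8), verified there when $G$ is convex in the Hessian or $d\le2$.

The proof uses optimal stopping under nonlinear expectation [1], a partial comparison theorem for piecewise smooth functionals, and an infinite system of Dirichlet problems.

Ren, Touzi and Zhang [4] gave a simpler comparison proof which allows degenerate equations. It requires the generator and both semisolutions to be uniformly continuous for an $L^p$ distance, so it does not recover [3]. It uses [1] and a sup-convolution over paths and time changes. Ekren and Zhang [5], Ren and Rosestolato [6], and Bouchard, Loeper and Tan [7] treat degenerate equations with modified notions of solution.

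A second line of work uses pointwise tangency [8, 9]. Zhou [10] and Tang and Zhou [11] prove comparison in the supremum norm for degenerate equations, allowing path-dependent diffusion coefficients. Their method combines the Borwein–Preiss principle, a smooth gauge functional and its functional Itô calculus, and a path-space version of the Crandall–Ishii lemma. Pointwise tangency implies tangency in mean. Their comparison theorems therefore apply to those semisolutions of [3] that meet their hypotheses, but their existence theorem produces solutions in a weaker sense.

### What is new

We prove both parts of [3, Theorem 4.1] without the three further hypotheses. The main contribution is the proof, which has three steps.

1. **An explicit penalty (Lemma 2).** A sum over dyadic intervals has compact sublevel sets and is a supermartingale under every measure in the family. Subtracting it produces maximum points, and it then drops out of the tangency condition. No optimal stopping theorem or variational principle is needed.
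2. **One cylinder (Section 4).** We compare the semisolutions over pairs of paths that have the same endpoint and are at distance at most $2r$. This constraint persists when both paths continue inside a common ball of radius $r$ to a common endpoint. A single nearly optimal pair then gives a finite-dimensional contradiction. There is no iteration over hitting times and no smoothing of the supremum norm.
3. **A min–max recursion (Section 5).** It produces a solution directly, without PDE theory and independently of comparison.

Like [3], and unlike [10, 11], our theorem does not cover path-dependent diffusion coefficients.

Several ingredients have precedents. Path freezing comes from [3]. Suprema over paths are used to obtain finite-dimensional functions in [4, 10]. Our penalty combines Kolmogorov's chaining with the idea of a Lyapunov function with compact sublevel sets, as in [12]. The min–max representation and its time discretization follow [13, 14]. The two-sided inequality (12) is in the spirit of Subbotin's minimax solutions [15]. Monotone schemes for (1) are studied in [16, 17].

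## 2. Setting and statement

We recall the definitions of [3]. Let $\Omega=\{\omega\in C([0,T];\mathbb R^d):\omega_0=0\}$ and $\Lambda=[0,T]\times\Omega$, and put

$$
\|\omega\|_t=\sup_{s\le t}|\omega_s|,\qquad 
d_\infty\big((t,\omega),(t',\omega')\big)=|t-t'|+\|\omega_{\cdot\wedge t}-\omega'_{\cdot\wedge t'}\|_T .
$$

Points at distance zero are identified. A *modulus* is a nondecreasing function $\rho:[0,\infty)\to[0,\infty)$ with $\rho(0+)=0$. The space $\mathbb S^d$ of symmetric matrices carries the operator norm, and $\gamma:\gamma'=\operatorname{tr}(\gamma\gamma')$.

Let $\Omega^t$ be the space of continuous paths on $[t,T]$ starting at $0$, with canonical process $B$, and let $\Lambda^t=[t,T]\times\Omega^t$. The path $\omega\otimes_t\omega'$ equals $\omega$ on $[0,t]$ and $\omega_t+\omega'$ on $[t,T]$. We write $u^{t,\omega}(s,\omega')=u(s,\omega\otimes_t\omega')$.

**Regularity classes.** The class $\underline{\mathcal U}$ consists of the progressively measurable $u:\Lambda\to\mathbb R$ that are bounded above, right continuous, and satisfy, for some modulus $\rho$,

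$$
u(t,\omega)-u(t',\omega')\le\rho\big(d_\infty((t,\omega),(t',\omega'))\big)\qquad\text{whenever }t\le t'. \tag{2}
$$

Right continuity means that each $u^{t,\omega}$ is continuous at $(t,0)$. Put $\overline{\mathcal U}=-\underline{\mathcal U}$. Both classes contain $UC_b(\Lambda)$, the bounded uniformly continuous functions.

Every $u\in\underline{\mathcal U}$ is uniformly continuous in $\omega$. It is also upper semicontinuous on $\Lambda$. Indeed, if $(t_j,\omega^j)\to(t,\omega)$, then (2) and right continuity give

$$
u(t_j,\omega^j)\le u(t_j\vee t,\omega_{\cdot\wedge t})+o(1)\longrightarrow u(t,\omega).
$$

**Test functions.** The set $\mathcal P^t_L$ consists of the laws on $\Omega^t$ under which, possibly on an extension of the space,

$$
dB_s=\alpha_s\,ds+dM_s,\qquad d\langle M\rangle_s=\beta_s^2\,ds,\qquad |\alpha|\le L,\quad \tfrac12\operatorname{tr}\beta^2\le L,
$$

where $M$ is a continuous martingale and $\beta$ is symmetric. A continuous $\varphi$ belongs to $C^{1,2}(\Lambda^t)$ if there are continuous functions $\partial_t\varphi,\partial_\omega\varphi,\partial^2_{\omega\omega}\varphi$ on $\Lambda^t$ such that

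$$
d\varphi=\partial_t\varphi\,ds+\partial_\omega\varphi\cdot dB+\tfrac12\partial^2_{\omega\omega}\varphi:d\langle B\rangle \tag{3}
$$

under every $\mathbb P\in\bigcup_L\mathcal P_L^t$. For $0<\varepsilon\le T-t$, let

$$
H^t_\varepsilon=\inf\{s\ge t:|B_s|\ge\varepsilon\}\wedge(t+\varepsilon).
$$

We call $\varphi\in C^{1,2}(\Lambda^t)$ an *upper $L$-test* for $u$ at $(t,\omega)$ if $\varphi(t,0)=u(t,\omega)$ and, for some $\varepsilon$,

$$
\mathbb E^{\mathbb P}\big[(u^{t,\omega}-\varphi)_\tau\big]\le0
\quad\text{for all }\mathbb P\in\mathcal P^t_L\text{ and all stopping times }t\le\tau\le H^t_\varepsilon. \tag{4}
$$

*Lower $L$-tests* satisfy the reverse inequality. The definition in [3] allows exit times from arbitrary open convex neighbourhoods of $0$. This gives the same tests, because each such time dominates some $H^t_\varepsilon$.

**Viscosity solutions.** A function $u\in\underline{\mathcal U}$ is a *viscosity subsolution* if, for some $L>0$,

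$$
-\partial_t\varphi(t,0)-G\big(t,\omega,u(t,\omega),\partial_\omega\varphi(t,0),\partial^2_{\omega\omega}\varphi(t,0)\big)\le0
$$

for every upper $L$-test at every $(t,\omega)$ with $t<T$. *Supersolutions* belong to $\overline{\mathcal U}$ and satisfy the reverse inequality for lower tests. A *solution* is a function in $UC_b(\Lambda)$ that is both.

**Hypotheses.** We assume the following of $G:\Lambda\times\mathbb R\times\mathbb R^d\times\mathbb S^d\to\mathbb R$, with constants $C_0,L_0>0$ and a modulus $\rho$.

- **(G1)** $G(\cdot,y,z,\gamma)$ is continuous on $\Lambda$ for each $(y,z,\gamma)$, and $|G(\cdot,0,0,0)|\le C_0$.
- **(G2)** $G$ is nondecreasing in $\gamma$, and is $L_0$-Lipschitz in $(y,z,\gamma)$ for the norm $|y|+|z|+|\gamma|$.
- **(G3)** $|G(t,\omega,y,z,\gamma)-G(t,\omega',y,z,\gamma)|\le\rho(\|\omega-\omega'\|_t)$.

**Theorem 1.** *Assume (G1)–(G3).*

*(i) If $u\in\underline{\mathcal U}$ is a viscosity subsolution of (1), $v\in\overline{\mathcal U}$ is a viscosity supersolution, and $u(T,\cdot)\le v(T,\cdot)$, then $u\le v$ on $\Lambda$.*

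*(ii) For every bounded uniformly continuous $\xi:\Omega\to\mathbb R$, equation (1) has a unique viscosity solution $u\in UC_b(\Lambda)$ with $u(T,\cdot)=\xi$. One may take $L=L_0$.*

Assumptions 3.1 and 3.2(i) of [3] imply (G1)–(G3), so Theorem 1 contains [3, Theorem 4.1]. Assumptions 3.1 and 8.3 also imply them, so it contains the variant [3, Theorem 8.4] as well.

### The Crandall–Ishii lemma

Let $Q=(t_0,T)\times O$, where $O\subset\mathbb R^d$ is an open ball. By a *subsolution for $F$* we mean a real-valued upper semicontinuous viscosity subsolution, in the usual sense, of

$$
-\partial_tU-F(t,U,DU,D^2U)=0\quad\text{in }Q.
$$

Supersolutions for $F$ are defined similarly.

*Let $F_1,F_2$ be continuous. Let $U$ be a subsolution for $F_1$, let $V$ be a supersolution for $F_2$, let $\psi$ be smooth, and let $j>0$. Suppose that*

$$
U(t,x)-V(t,x')-\psi(t,x)-\tfrac j2|x-x'|^2
$$

*attains its maximum over $(t_0,T)\times O\times O$ at $(t,x,x')$. Put $z=j(x-x')$. Then there are $\Gamma\le\Gamma'$ in $\mathbb S^d$ such that, with the derivatives of $\psi$ evaluated at $(t,x)$,*

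$$
-\partial_t\psi\le F_1\big(t,U(t,x),z+D\psi,\Gamma+D^2\psi\big)-F_2\big(t,V(t,x'),z,\Gamma'\big). \tag{5}
$$

This is [18, Theorem 8.3], applied after time reversal to $U-\psi$ and $-V$, followed by subtraction of the two viscosity inequalities. The one-sided bound on time derivatives required there follows from the two equations.

## 3. From paths to a cylinder

Fix $t_0<T$, a path $\omega^0$ that is constant after $t_0$, and $r\in(0,1]$. Let $O$ be the open ball of radius $r$ about $x_0=\omega^0_{t_0}$. Define

$$
\mathcal T(\omega^0)=\{\omega\in\Omega:\ \omega=\omega^0\text{ on }[0,t_0],\ \ \omega_s\in\overline O\text{ for }s\ge t_0\},
$$

$$
S=[t_0,T]\times\mathcal T(\omega^0),\qquad Q=(t_0,T)\times O,\qquad \widehat Q=(t_0,T]\times\overline O .
$$

Fix $L>0$. Let $\mathcal D_n$ be the partition of $[t_0,T]$ into $2^n$ equal intervals. Set

$$
Y_{[a,b]}(t,\omega)=|\omega_{b\wedge t}-\omega_{a\wedge t}|^2+10L\,\big((b\vee t)-(a\vee t)\big),
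\qquad
K=\sum_{n\ge0}2^{n/2}\sum_{I\in\mathcal D_n}Y_I^2 .
$$

As a sum of nonnegative continuous functions, $K:\Lambda\to[0,\infty]$ is lower semicontinuous.

**Lemma 2.**

*(a) $K(t,\omega)<\infty$ if $\omega$ is Lipschitz on $[t_0,T]$.*

*(b) $S\cap\{K\le c\}$ is compact for every $c<\infty$.*

*(c) Let $(t,\omega)\in S$, $t+\varepsilon\le T$ and $|\omega_t-x_0|+\varepsilon\le r$. Then $\mathbb E^{\mathbb P}[K^{t,\omega}_\tau]\le K(t,\omega)$ for all $\mathbb P\in\mathcal P_L^t$ and all stopping times $t\le\tau\le H^t_\varepsilon$.*

*Proof.* (a) For $I\in\mathcal D_n$ we have $Y_I=O(2^{-n})$, so the $n$th term of $K$ is $O(2^{-n/2})$.

(b) If $K(t,\omega)\le c$, the increment of $\omega_{\cdot\wedge t}$ over each $I\in\mathcal D_n$ has norm at most $c^{1/4}2^{-n/8}$. By dyadic chaining,

$$
|\omega_{s\wedge t}-\omega_{s'\wedge t}|\le2c^{1/4}\sum_{n\ge m}2^{-n/8}
\qquad\text{if } s,s'\ge t_0,\quad |s-s'|\le2^{-m}(T-t_0).
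$$

The Arzelà–Ascoli theorem and the lower semicontinuity of $K$ give compactness.

(c) Fix $I=[a,b]$. Put $X=\omega\otimes_tB$, $Z_s=X_{b\wedge s}-X_{a\wedge s}$ and $Y_s=Y_I(s,X)$. On $[t,\tau]$ we have $|Z|\le2$ and $|Z|^2\le Y$. The process $Y$ is constant before $a$ and after $b$. On $[a,b]\cap[t,\tau]$, Itô's formula shows that $Y^2$ has drift

$$
2Y\big(2Z\cdot\alpha+\operatorname{tr}\beta^2-10L\big)+4|\beta Z|^2
\le 2Y(4L+2L-10L)+8LY=0 .
$$

Its martingale part has a bounded integrand, so $\mathbb E^{\mathbb P}[Y_\tau^2]\le Y_t^2$. Now sum over $I$ and $n$, with the weights $2^{n/2}$. ∎

Let $u\in\underline{\mathcal U}$ be a viscosity subsolution with constant $L$, and let $\rho$ be a modulus for both (2) and (G3). Define

$$
U(t,x)=\sup\{u(t,\omega):\ \omega\in\mathcal T(\omega^0),\ \omega_t=x\},\qquad (t,x)\in\widehat Q .
$$

This function is finite and bounded above. Let $U^*$ be its upper semicontinuous envelope on $\widehat Q$.

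**Lemma 3.**

*(a) $U^*(t,x)\le U(t',x)+\rho(2(t'-t))$ for $t_0<t<t'\le T$, and $U^*(T,x)=U(T,x)$.*

*(b) $U^*$ is a subsolution in $Q$ for $F_1(t,y,z,\gamma)=G(t,\omega^0,y,z,\gamma)+\rho(r)$.*

*Proof.* (a) Let $\omega\in\mathcal T(\omega^0)$ have $\omega_t=x$, and let $x'\in\overline O$. Let $\Pi$ be the nearest-point projection onto $\overline O$. Define $\omega'\in\mathcal T(\omega^0)$ by

$$
\omega'_s=\Pi\Big(\omega_{s\wedge t}+\frac{(s\wedge t)-t_0}{t-t_0}\,(x'-x)\Big),\qquad s\ge t_0 .
$$

Then $\omega'=x'$ on $[t,T]$. Since $\Pi$ is $1$-Lipschitz, $\|\omega'-\omega_{\cdot\wedge t}\|_T\le|x-x'|$. Hence (2) gives

$$
U(t,x)\le U(t',x')+\rho(t'-t+|x-x'|)\qquad\text{for }t\le t'.
$$

Both claims follow by taking upper limits in $(t,x)$.

(b) Let $\phi\in C^{1,2}(\mathbb R\times\mathbb R^d)$. Suppose that $U^*-\phi$ has a strict maximum, equal to $0$, at $\zeta\in Q$ over a compact neighbourhood $N\subset Q$ of $\zeta$. On the closed subset $S_N=\{(t,\omega)\in S:(t,\omega_t)\in N\}$ of $S$, consider the upper semicontinuous function

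$$
f(t,\omega)=u(t,\omega)-\phi(t,\omega_t)\le0 .
$$

By the definition of $U^*$, its supremum is $0$. Polygonal approximation on $[t_0,t]$ preserves the endpoint $\omega_t$ and, by convexity of $\overline O$, membership in $\mathcal T(\omega^0)$. Since $u(t,\cdot)$ is continuous, Lemma 2(a) shows that the supremum of $f$ over $S_N\cap\{K<\infty\}$ is also $0$.

For $\delta>0$, Lemma 2(b) shows that $f-\delta K$ attains its maximum over $S_N$ at some $\theta_\delta=(t_\delta,\omega^\delta)$ with $K(\theta_\delta)<\infty$. The maximum value tends to $0$ as $\delta\downarrow0$, and therefore $f(\theta_\delta)\to0$. Put $x_\delta=\omega^\delta_{t_\delta}$. Since

$$
f(\theta_\delta)\le(U^*-\phi)(t_\delta,x_\delta)\le0
$$

and the maximum at $\zeta$ is strict, we get $(t_\delta,x_\delta)\to\zeta$ and $u(\theta_\delta)\to U^*(\zeta)$.

For small $\delta$, choose $\varepsilon>0$ with $[t_\delta,t_\delta+\varepsilon]\times\{|x-x_\delta|\le\varepsilon\}\subset N$. Set

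$$
\varphi(s,\omega')=\phi(s,x_\delta+\omega'_s)+f(\theta_\delta).
$$

By Itô's formula $\varphi\in C^{1,2}(\Lambda^{t_\delta})$, and $\varphi(t_\delta,0)=u(\theta_\delta)$. Every continuation of $\theta_\delta$ stopped at $\tau\le H^{t_\delta}_\varepsilon$ lies in $S_N$. By maximality,

$$
(u^{\theta_\delta}-\varphi)_\tau\le\delta\big(K^{\theta_\delta}_\tau-K(\theta_\delta)\big).
$$

By Lemma 2(c), the right side has nonpositive expectation under every $\mathbb P\in\mathcal P_L^{t_\delta}$. So $\varphi$ is an upper $L$-test for $u$ at $\theta_\delta$. The subsolution property and (G3) give, at $(t_\delta,x_\delta)$,

$$
-\partial_t\phi\le G\big(\theta_\delta,u(\theta_\delta),D\phi,D^2\phi\big)
\le G\big(t_\delta,\omega^0,u(\theta_\delta),D\phi,D^2\phi\big)+\rho(r).
$$

Let $\delta\downarrow0$ and use (G1) and (G2). ∎

## 4. Comparison

We prove Theorem 1(i). Let $\rho$ be a common modulus for (G3) and for (2) applied to $u$ and $-v$. Put $\lambda=L_0+1$. Suppose, for a contradiction, that

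$$
m_0:=\sup_\Lambda e^{-\lambda(T-t)}(u-v)(t,\omega)>0.
$$

Fix $r\in(0,1]$ so small that

$$
3\rho(2r)+(4L_0+1)r<m_0. \tag{6}
$$

**Step 1: a nearly optimal pair.** Call $(t,\omega,\eta)$ *admissible* if $\omega_t=\eta_t$ and $\|\omega-\eta\|_t\le2r$. Define

$$
m=\sup_{\text{admissible}}e^{-\lambda(T-t)}\big(u(t,\omega)-v(t,\eta)\big)\in[m_0,\infty),
\qquad w(t)=me^{\lambda(T-t)} .
$$

Admissible triples satisfy

$$
u(t,\omega)-v(t,\eta)\le w(t),\qquad\text{and, if }t=T,\qquad u(T,\omega)-v(T,\eta)\le\rho(2r)<w(T)-r^3. \tag{7}
$$

The second assertion follows from the terminal inequality, (2) and (6).

Choose an admissible $(t_0,\omega^0,\eta^0)$, with both paths constant after $t_0$, such that

$$
u(t_0,\omega^0)-v(t_0,\eta^0)>w(t_0)-r^3. \tag{8}
$$

By (7), $t_0<T$.

**Step 2: passage to a cylinder.** The two paths have the same endpoint $x_0$, so they determine the same ball $O$. Define $U$ as in Section 3, and put

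$$
V(t,x)=\inf\{v(t,\eta):\ \eta\in\mathcal T(\eta^0),\ \eta_t=x\}.
$$

The function $-v$ is a viscosity subsolution for the generator $-G(t,\omega,-y,-z,-\gamma)$, which also satisfies (G1)–(G3). Lemma 3 therefore applies to $-v$, with its own constant $L$. In particular, the lower semicontinuous envelope $V_*$ is a supersolution for

$$
F_2(t,y,z,\gamma)=G(t,\eta^0,y,z,\gamma)-\rho(r).
$$

The key observation is that any $\omega\in\mathcal T(\omega^0)$ and $\eta\in\mathcal T(\eta^0)$ satisfy $\|\omega-\eta\|_T\le2r$. Before $t_0$ this holds by admissibility, and after $t_0$ both paths lie in $\overline O$. Hence $(t,\omega,\eta)$ is admissible whenever $\omega_t=\eta_t$.

By (7), $U-V\le w$ on $\widehat Q$ and $(U-V)(T,\cdot)\le\rho(2r)$. Letting $t'\downarrow t$ in Lemma 3(a) transfers these bounds to the envelopes:

$$
U^*-V_*\le w\ \text{ on }\widehat Q,\qquad (U^*-V_*)(T,\cdot)<w(T)-r^3. \tag{9}
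$$

**Step 3: the maximum principle.** For $\kappa>0$ put

$$
\psi(t,x)=w(t)+r|x-x_0|^2+\frac{\kappa}{t-t_0},\qquad \mu=\sup_{\widehat Q}\,(U^*-V_*-\psi).
$$

By (8) and right continuity, there is $t_1>t_0$ with

$$
(U-V)(t_1,x_0)\ge u(t_1,\omega^0)-v(t_1,\eta^0)>w(t_1)-r^3.
$$

We may thus fix $\kappa$ so that $\mu>-r^3$. By (9), $U^*-V_*-\psi\le-r^3$ when $|x-x_0|=r$ or $t=T$. So $\mu$ can be attained only in $Q$.

For $j\ge1$, the function

$$
U^*(t,x)-V_*(t,x')-\psi(t,x)-\tfrac j2|x-x'|^2
$$

is upper semicontinuous on $(t_0,T]\times\overline O\times\overline O$ and tends to $-\infty$ uniformly as $t\downarrow t_0$. It therefore attains a maximum, of value at least $\mu$, at some $(t_j,x_j,x_j')$.

Since $U^*$ and $-V_*$ are bounded above, $|x_j-x_j'|\to0$ and $t_j$ stays away from $t_0$. Pass to a subsequence converging to $(\hat t,\hat x,\hat x)$. Write

$$
\Delta_j=U^*(t_j,x_j)-V_*(t_j,x_j'),\qquad \Delta=(U^*-V_*)(\hat t,\hat x).
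$$

Then

$$
\mu+\psi(\hat t,\hat x)\le\liminf\Delta_j\le\limsup\Delta_j\le\Delta\le\mu+\psi(\hat t,\hat x).
$$

Hence $\Delta_j\to\Delta$ and $\mu$ is attained at $(\hat t,\hat x)$, which must lie in $Q$. Moreover, by (6) and (9),

$$
0<w(\hat t)-r^3<\Delta\le w(\hat t).
$$

For large $j$ the maximum point is interior, so (5) applies. We have $-\partial_t\psi\ge\lambda w$, $|D\psi|\le2r$ and $|D^2\psi|=2r$. Using (G2), (G3) and $\Gamma\le\Gamma'$, we obtain

$$
\lambda w(t_j)\le L_0\big(|\Delta_j|+4r\big)+2\rho(r)+\rho(2r).
$$

Let $j\to\infty$. Since $|\Delta|\le w(\hat t)$ and $\lambda=L_0+1$,

$$
m_0\le w(\hat t)\le4L_0r+3\rho(2r).
$$

This contradicts (6) and proves (i). ∎

## 5. Existence

Uniqueness in Theorem 1(ii) follows from (i), so it remains to construct a solution. Let $\rho$ be a modulus for both $\xi$ and (G3). Let

$$
A=\{k=(\alpha,\beta)\in\mathbb R^d\times\mathbb S^d:\ |\alpha|\le L_0,\ \tfrac12\operatorname{tr}\beta^2\le L_0\}.
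$$

For $p=(z,\gamma)$ put $\ell_k(p)=\alpha\cdot z+\frac12\beta^2:\gamma$. Then

$$
\max_{k\in A}\ell_k(z,\gamma)=L_0\big(|z|+\lambda_{\max}(\gamma)^+\big).
$$

Since $\gamma\le\lambda_{\max}(\gamma)^+\,\mathrm{Id}$, hypothesis (G2) gives

$$
G(t,\omega,y,q)-G(t,\omega,y,p)\le\max_{k\in A}\ell_k(q-p)\qquad\text{for all }p,q\in\mathbb R^d\times\mathbb S^d. \tag{10}
$$

Fix a $d$-dimensional Brownian motion $W$. A *control* is a progressively measurable $A$-valued process $\nu=(\alpha,\beta)$. Define $X=X^{t,\omega,\nu}$ by

$$
X_s=\omega_{s\wedge t}+\int_t^{s\vee t}(\alpha_\sigma\,d\sigma+\beta_\sigma\,dW_\sigma).
$$

The law of $(X_s-\omega_t)_{s\ge t}$ belongs to $\mathcal P^t_{L_0}$. The Burkholder–Davis–Gundy inequality gives, uniformly in $(t,\omega,\nu)$,

$$
\mathbb E\sup_{s\le\sigma\le s'}|X_\sigma-X_s|^4\le C(s'-s)^2\qquad(t\le s\le s'\le T). \tag{11}
$$

**Step 1: the recursion.** Consider the grid of mesh $h_n=2^{-n}T$. For $t<T$, let $t^+$ be the first grid time strictly after $t$. Starting from $u_n(T,\cdot)=\xi$, define backwards in time

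$$
\begin{aligned}
g_n(t,\omega,p)&=G\big(t,\omega,u_n(t^+,\omega_{\cdot\wedge t}),p\big),\\
I_n(t,\omega;p,k)&=\mathbb E\,u_n(t^+,X^{t,\omega,k})+(t^+-t)\big(g_n(t,\omega,p)-\ell_k(p)\big),\\
u_n(t,\omega)&=\inf_{p\in\mathbb R^d\times\mathbb S^d}\ \sup_{k\in A}\ I_n(t,\omega;p,k).
\end{aligned}
$$

For every $q$ we have

$$
\inf_kI_n(t,\omega;q,k)\le u_n(t,\omega)\le\sup_kI_n(t,\omega;q,k). \tag{12}
$$

For the upper bound, take $p=q$. For the lower bound, (10) gives, for each $p$, some $k$ with $I_n(t,\omega;q,k)\le I_n(t,\omega;p,k)$.

Put $b(t)=\sup_\omega|u_n(t,\omega)|$. Let $m_\delta(t)$ be the supremum of $|u_n(t,\omega)-u_n(t,\omega')|$ over $\|\omega-\omega'\|_t\le\delta$. With $h=t^+-t$,

$$
b(t)\le(1+L_0h)\,b(t^+)+C_0h,\qquad m_\delta(t)\le(1+L_0h)\,m_\delta(t^+)+\rho(\delta)h .
$$

The first inequality follows from (12) with $q=0$. The second follows from (G2), (G3) and the identity $\|X^{t,\omega,k}-X^{t,\omega',k}\|_T=\|\omega-\omega'\|_t$. By backward induction, the recursion is well defined and

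$$
|u_n|\le C,\qquad |u_n(t,\omega)-u_n(t,\omega')|\le C\rho(\|\omega-\omega'\|_t), \tag{13}
$$

with $C$ independent of $n$.

**Step 2: iteration.** Fix $(t,\omega)$, $q$, and a grid time $s\ge t$. Let $\lfloor\sigma\rfloor$ be the larger of $t$ and the last grid time not exceeding $\sigma$. With $X=X^{t,\omega,\nu}$, put

$$
J_n(\nu)=\mathbb E\Big[u_n(s,X)+\int_t^s\big(g_n(\lfloor\sigma\rfloor,X,q)-\ell_{\nu_\sigma}(q)\big)\,d\sigma\Big].
$$

We claim that

$$
\inf_\nu J_n(\nu)\le u_n(t,\omega)\le\sup_\nu J_n(\nu). \tag{14}
$$

Fix $\delta>0$ and a dense sequence in $A$. At each of the successive times $t'=t,t^+,t^{++},\dots$ before $s$, choose the first $k$ in the sequence for which

$$
I_n(t',X;q,k)>u_n(t',X)-\delta,
$$

and use it until the next grid time. Such a $k$ exists by (12) and continuity in $k$. By (13) and (G3), the choice is a Borel function of the path up to $t'$.

This defines a control $\nu$. Using the independence of Brownian increments and summing over at most $2^n$ steps, we get $J_n(\nu)\ge u_n(t,\omega)-2^n\delta$. Letting $\delta\downarrow0$ proves the upper bound in (14). The lower bound follows in the same way from the lower bound in (12).

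**Step 3: a limit.** Take $q=0$ in (14). By (13),

$$
|u_n(t,\omega)-u_n(s,\omega_{\cdot\wedge t})|\le C(s-t)+C\sup_\nu\mathbb E\big[1\wedge\rho(\|X-\omega_{\cdot\wedge t}\|_s)\big].
$$

By (11), the right side tends to $0$ with $s-t$, uniformly in $(n,t,\omega)$. Given $\theta=(t,\omega)$ and $\theta'=(t',\omega')$, apply this estimate to both, with $s$ the first grid time at or after $t\vee t'$. Together with (13), it gives a modulus $\bar\rho$, independent of $n$, such that

$$
|u_n(\theta)-u_n(\theta')|\le\bar\rho\big(d_\infty(\theta,\theta')+h_n\big). \tag{15}
$$

A subsequence of $(u_n)$ converges on a countable dense subset of $\Lambda$. By (15) it converges everywhere, uniformly on compact sets, to some $u\in UC_b(\Lambda)$ with $u(T,\cdot)=\xi$. We restrict to this subsequence.

For fixed $(t,\omega)$, the laws of the processes $X^{t,\omega,\nu}$ are tight, by (11) and Kolmogorov's criterion. Hence, for each $s$,

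$$
e_n(s):=\sup_\nu\mathbb E\,|u_n(s,X)-u(s,X)|\longrightarrow0. \tag{16}
$$

**Step 4: the viscosity property.** Let $\varphi$ be an upper or lower $L_0$-test for $u$ at $(t,\omega)$, where $t<T$. Put

$$
q=(\partial_\omega\varphi,\partial^2_{\omega\omega}\varphi)(t,0),\qquad c=\partial_t\varphi(t,0)+G(t,\omega,u(t,\omega),q).
$$

We must show that $c\ge0$ for an upper test and $c\le0$ for a lower test. Below, functions on $\Lambda^t$ and the time $H^t_\varepsilon$ are evaluated along $(X_\sigma-\omega_t)_{\sigma\ge t}$. Define

$$
R_\sigma=\partial_t\varphi_\sigma+\ell_{\nu_\sigma}(\partial_\omega\varphi_\sigma,\partial^2_{\omega\omega}\varphi_\sigma)-\ell_{\nu_\sigma}(q)+g_n(\lfloor\sigma\rfloor,X,q).
$$

Fix $\delta>0$. Choose $\varepsilon$ so small that the test inequality holds, the derivatives of $\varphi$ are bounded on $[t,H^t_\varepsilon]$, and

$$
|R_\sigma-c|\le\delta\quad\text{on }[t,H^t_\varepsilon],\quad\text{for all }\nu\text{ and all large }n.
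$$

This is possible by the continuity of the derivatives at $(t,0)$, by (G1) and (G2), and by (15) together with $u_n(t,\omega)\to u(t,\omega)$.

Let $s\in(t,t+\varepsilon)$ be a dyadic multiple of $T$, so that $s$ is a grid time for large $n$. Put $\tau=s\wedge H^t_\varepsilon$. By (11),

$$
\mathbb P(\tau<s)\le C\varepsilon^{-4}(s-t)^2.
$$

In $J_n(\nu)$, first replace $u_n(s,X)$ by $u(s,X)$, and then replace $s$ by $\tau$. Since $u$ and the integrand are uniformly bounded, the total error is at most $e_n(s)+C_\varepsilon(s-t)^2$. Here and below, $C_\varepsilon$ is independent of $n$, $s$ and $\nu$. By (3), the resulting expression equals

$$
u(t,\omega)+\mathbb E\big[(u^{t,\omega}-\varphi)_\tau\big]+\mathbb E\int_t^\tau R_\sigma\,d\sigma .
$$

Consequently, for all $\nu$ and all large $n$,

$$
\Big|J_n(\nu)-u(t,\omega)-c(s-t)-\mathbb E\big[(u^{t,\omega}-\varphi)_\tau\big]\Big|
\le\delta(s-t)+C_\varepsilon(s-t)^2+e_n(s). \tag{17}
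$$

If $\varphi$ is an upper test, the expectation in (17) is nonpositive for every $\nu$, by (4). Use the upper bound in (14) and let $n\to\infty$. By (16),

$$
0\le(c+\delta)(s-t)+C_\varepsilon(s-t)^2 .
$$

Divide by $s-t$, let $s\downarrow t$, and then let $\delta\downarrow0$. This gives $c\ge0$.

If $\varphi$ is a lower test, the expectation in (17) is nonnegative. The lower bound in (14) then gives $0\ge(c-\delta)(s-t)-C_\varepsilon(s-t)^2$, and so $c\le0$.

Thus $u$ is a viscosity solution with $L=L_0$. This completes the proof of Theorem 1. ∎
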